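\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\KL}{KL}

\title{Which Counting Queries Can Be Estimated Instance-Optimally?\\
A Trichotomy for Sequential Estimation and Block Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

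\begin{document}
\maketitle

\begin{abstract}
Suppose we sample records, or blocks of records, from a table in order to answer many counting queries to within additive error $\eps$. We would like to stop as early as the data allows. An estimator is instance optimal if no correct estimator beats it by more than a constant factor on any input. Such estimators are known for a single count, and up to logarithmic factors for histograms and distribution functions. We determine exactly which query languages admit them.

The answer depends on a parameter that we call the \emph{path dimension}: the height of the tallest complete binary tree whose root-to-leaf paths the queries can cut out. For every fixed block size there are three cases. If the path dimension is finite, then every workload of queries has an instance-optimal estimator, and we give a formula for the optimal cost of each input. If the path dimension is infinite but the VC dimension is finite, then the best competitive ratio is $(\log\log\eps^{-1})^{\Theta(1)}$. If the VC dimension is infinite, then no finite ratio is possible. In particular, instance optimality can fail for very simple languages. Interval counts admit it when records are sampled one at a time, and do not when they are sampled in pairs.

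One simple doubling rule achieves all our upper bounds.
\end{abstract}

\section{Introduction}

Suppose an analyst hands us a list of counting queries about a large table: the cells of a histogram, say, or a collection of time windows or rectangles. We must estimate all the answers to within $\pm\eps$, and we pay for each random block of records that we read. In the worst case the problem is well understood. The VC dimension decides whether a bounded number of samples suffices, and if it does, that number is of order $1/\eps^2$. On many tables, however, far fewer samples are enough. Can one algorithm always stop as early as an algorithm designed for the table at hand?

Narayanan, Rozho\v{n}, T\v{e}tek and Thorup \cite{NRTT} showed that it can for a single count. For histograms and distribution functions, they came within factors of roughly $\log\eps^{-1}$. This leaves the general question: \emph{which families of queries admit instance-optimal estimators?} We answer it by giving a forbidden configuration, in the same way that the worst-case question is answered by forbidding large shattered sets.

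All our positive results concern one algorithm. Below, $F$ is the set of queries, $\delta$ is the failure probability, and $C_1$ is a large constant that depends only on the block size.

\begin{quote}
\textbf{Algorithm 1.} Let $n_0=\lceil C_1\eps^{-1}\log\delta^{-1}\rceil$. For $n=n_0,2n_0,4n_0,\dots$:
\begin{enumerate}
\item Draw two fresh samples of size $n$, with empirical distributions $D_n$ and $D_n'$.
\item Let $\hat\rho=\sup_{f\in F}\min_v D_n(f\ne v)$.
\item If $\sup_{f\in F}|D_nf-D'_nf|\le\eps/2$ and $n\ge C_1\hat\rho\,\eps^{-2}\log\delta^{-1}$, return the empirical means $(D_nf)_{f\in F}$.
\end{enumerate}
\end{quote}

Doubling rules of this kind are familiar. Our work lies in finding out when such a rule is optimal, and in showing that when it is not, nothing else is.

\paragraph{How to read this paper.}
Section~\ref{sec:results} states the results and sketches the proofs. Section~\ref{sec:prelim} collects tools. Section~\ref{sec:counting} analyzes Algorithm~1, and Section~\ref{sec:gap} proves the impossibility results. The last two can be read independently of each other.

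\subsection{Our results and techniques}\label{sec:results}

\subsubsection{Results on sequential estimation}

Fix an integer $B\ge1$. A \emph{query} is a function $f:\Omega\to\{0,1/B,\dots,1\}$. One should think of a point of $\Omega$ as a block of $B$ records, and of $f$ as the fraction of them that satisfy some predicate. A \emph{language} $\cL$ is a set of queries, not all constant. A \emph{workload} is a finite or countable set $F\subseteq\cL$ that contains a non-constant query.

An estimator draws independent samples from an unknown distribution $D$ on $\Omega$ and decides when to stop. It is \emph{$(\eps,\delta)$-correct} for $F$ if, for every $D$, with probability at least $1-\delta$ it returns all the means $Df=\E_{X\sim D}f(X)$, $f\in F$, to within $\eps$. Let $T(A,D)$ be the expected number of samples that $A$ draws on $D$. As in \cite{NRTT}, $\OPT_{\eps,\delta}(F,D)$ is the infimum of $T(A,D)$ over all $(\eps,\delta)$-correct $A$.

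\begin{definition}[Instance optimality gap]
We let $\gap_{\cL}(\eps)$ be the infimum of all $C$ with the following property. For every workload $F\subseteq\cL$ and every $\delta\le1/10$, some $(\eps,\delta)$-correct estimator $A$ has $T(A,D)\le C\cdot\OPT_{\eps,\delta}(F,D)$ for all $D$.
\end{definition}

\begin{definition}[Dimensions]
Let $u\neq v$ be two values. A \emph{$(u,v)$-tree of height $h$} is a complete binary tree with $2^h$ leaves, together with a point $x_\eta\in\Omega$ for each non-root node $\eta$ and a query $f_\ell$ for each leaf $\ell$, such that
\[
f_\ell(x_\eta)=\begin{cases}v&\text{if $\eta$ is $\ell$ or an ancestor of $\ell$,}\\ u&\text{otherwise.}\end{cases}
\]
The \emph{path dimension} $\pd(\cL)$ is the supremum of the heights of such trees with queries in $\cL$. We let $\vc(\cL)$ be the supremum of all $k$ such that, for some $u\ne v$ and some $k$ points, $\cL$ realizes every pattern in $\{u,v\}^k$. For $B=1$ this is the VC dimension.
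\end{definition}

A tree of height $h$ has fewer than $2^{h+1}$ points, so $\vc(\cL)<2^{\pd(\cL)+2}$. Hence the three cases below are exhaustive and mutually exclusive.

\begin{theorem}[Trichotomy]\label{thm:main}
The following holds for every language $\cL$ and all sufficiently small $\eps$, with constants depending only on $B$ and the dimensions of $\cL$.
\begin{enumerate}
\item[(i)] If $\pd(\cL)<\infty$, then $\gap_\cL(\eps)=O(1)$.
\item[(ii)] If $\pd(\cL)=\infty$ and $\vc(\cL)<\infty$, then
\[
\Omega\left(\Big(\frac{\log\log\eps^{-1}}{\log\log\log\eps^{-1}}\Big)^{1/6}\right)\le\gap_\cL(\eps)\le O\big((\log\log\eps^{-1})^2\big).
\]
\item[(iii)] If $\vc(\cL)=\infty$, then $\gap_\cL(\eps)=\infty$.
\end{enumerate}
Algorithm~1 achieves both upper bounds.
\end{theorem}

We do not determine the exact exponent in case (ii). In case (i) we can say what every input costs. Given $F$ and $D$, let $u_f$ be a most likely value of $f$. Call the sets $\{f=v\}$ with $v\neq u_f$ the \emph{minority sets}, and put $\rho=\sup_{f\in F}D(f\ne u_f)$. Let $M(p)$ be the largest number of pairwise disjoint sets, each of mass at least $p$ and each contained in a minority set.

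\begin{theorem}\label{thm:formula}
If $\pd(\cL)<\infty$, then for every workload $F$, distribution $D$, $\eps\le1/(10B)$ and $\delta\le1/10$,
\[
\OPT_{\eps,\delta}(F,D)=\Theta\left(\Big(\frac1\eps+\frac{\rho}{\eps^2}\Big)\log\frac1\delta+\sup_{p>0}\frac{\log(1+M(p))}{\eps\log(1+\eps/p)}\right).
\]
\end{theorem}

The first term is the cost of the hardest single query. The second is the cost of finding one overweight set among many disjoint ones. The theorem says that, in the absence of tall trees, there is no other source of difficulty.

\subsubsection{Results on I/O-efficient estimation}

A family of sets of records defines a language on blocks of $B$ records: each set gives the query that returns the fraction of the block lying in it. Under some technical conditions, instance optimality for sampling blocks is equivalent to order-oblivious instance optimality in the I/O model \cite{NRTT}. We work with sampled blocks throughout.

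\begin{corollary}\label{cor:examples}
For a fixed block size $B$:
\begin{enumerate}
\item[(a)] Thresholds on the line are in case (i). So is every family in which each record lies in a bounded number of sets, such as histograms and the marginals of a table with a fixed number of columns.
\item[(b)] Intervals on the line are in case (i) if $B=1$, and in case (ii) if $B\ge2$.
\item[(c)] Stabbing queries (the records are intervals, and we count those containing a given point) are in case (ii). So are axis-parallel boxes in any fixed dimension that is at least two.
\end{enumerate}
\end{corollary}

\subsubsection{Our techniques}

\paragraph{Finite path dimension.}
We must show that the empirical means are accurate as soon as the sample size exceeds the expression in Theorem~\ref{thm:formula}. A chaining argument would pay once for every scale. We show that each query needs only boundedly many scales.

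Let $h$ be the height of the tallest tree, and call a point \emph{critical} if the queries that contain it still form a tree of height $h$. Two such trees that avoid each other could be joined into a taller one. A minimax argument then shows that, after deleting a region that is only a constant factor heavier than one query, no point is critical. We charge the part of a query inside this region to the region. We hit the rest with an $\eps$-net, and recurse on the queries through each net point, where the height has dropped. Every query ends up covered by boundedly many light \emph{containers}, and there are few containers of each mass.

\paragraph{Finite VC dimension.}
Maximal disjoint families cut $\Omega$ into $O(\log\log\eps^{-1})$ shells. A VC bound handles each shell separately, and we split the error budget among them.

\paragraph{Trees force a gap.}
We put tiny masses on the nodes of a very bushy tree, so that every path meets few nodes of positive mass. An algorithm that knows the support can certify that all paths are light. A heavy path would produce either a sample outside the support or a repeated sample. An algorithm that does not know the support must also rule out a heavy path whose mass is spread thinly over all its nodes. In each stretch of the tree, such a path leaves at most two sample points. We design the random input so that it produces many identical-looking traces on its own.

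\subsection{Motivating the definition of the gap}

The gap takes the worst case over workloads. This is the guarantee that a system supporting a query language has to provide. It also makes the gap monotone in the language, which is needed for a characterization by forbidden configurations. Our upper bounds apply to each workload separately, including the whole language when it is countable. Our lower bounds exhibit particular finite workloads, with $\delta=1/10$. We count samples only and make no claims about running time.

\subsection{Related work}

\paragraph{Sequential estimation.}
The closest work is \cite{NRTT}, which builds on the optimal mean estimator of Dagum, Karp, Luby and Ross \cite{DKLR}. For every block size, it obtains the ratio $O(1+\log\eps^{-1}/\log\delta^{-1})$ for histograms, and that ratio times $\log\log\eps^{-1}$ for distribution functions. Unlike theirs, our constants depend on $B$. That paper also proves a doubly logarithmic gap for the median. It arises because the required accuracy is unknown, whereas in our problem the accuracy is given. The first term of Theorem~\ref{thm:formula} is their bound for a single mean, and we reuse the two-point arguments behind it. Progressive sampling with data-dependent stopping rules is well established in data mining \cite{PRUV,RU}.

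\paragraph{Distribution-dependent uniform convergence.}
Cohen and Kontorovich \cite{CK} and Blanchard and Vor\'a\v{c}ek \cite{BV} determine the error of the empirical mean for independent binary coordinates. The second term of Theorem~\ref{thm:formula} has the shape of their bounds. Correlated coordinates are studied in \cite{BCK}. These works do not compare against algorithms tailored to the input.

\paragraph{Testing versus learning.}
For general classes, the cost of certifying a known distribution is related to uniform convergence up to a quadratic gap. This was shown for testable learning by Gollakota, Klivans and Kothari \cite{GKK}, and for identity testing by Bun, Desai and Ferreira Pinto \cite{BDF}. Dughmi and Pour \cite{DP} prove that a quadratic blowup is sufficient, and essentially necessary, to compete with certifiable learning rates. A quadratic relation is uninformative for a VC class in our setting, where all costs lie between $1/\eps$ and $1/\eps^2$. Our idea of hiding a signal among coincidences that a tailored algorithm can discount comes from lower bounds for closeness testing \cite{BFRSW,ADJOP}.

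\paragraph{Combinatorial dimensions.}
For $B=1$, the path dimension is at most the Littlestone dimension, and thresholds show that it can be far smaller. The forbidden pattern resembles the tree property $\mathrm{SOP}_2$ of model theory \cite{DS}. It is different from Walker's tree dimension \cite{Wal}. We borrow the word ``container'' from work such as \cite{BKMS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Logarithms are natural unless indicated. Queries, singletons and all other subsets of $\Omega$ that we use are measurable. We write $D_N$ for the empirical distribution of $N$ samples from $D$. Put
\[
I_\gamma(p)=\gamma\log(1+\gamma/p),\qquad I(p)=I_\eps(p).
\]
For $a\ge1$ we have $\log(1+ay)\le a\log(1+y)$. Hence, for $a,b\ge1$,
\begin{equation}\label{eq:scale}
I(p/a)\le aI(p),\qquad I_{\eps/a}(bp)\ge I(p)/(a^2b).
\end{equation}

\subsection{Tools}

Let $d\ge1$ be an upper bound on the VC dimension of the level sets $\{f=v\}$, $f\in\cL$.

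\begin{fact}
If $\vc(\cL)<\infty$, then $d$ can be bounded in terms of $\vc(\cL)$ and $B$.
\end{fact}
\begin{proof}
If the level sets shatter $m$ points, then $\cL$ has at least $2^m/(B+1)$ patterns on them. By Natarajan's lemma \cite{Nat} it has at most $(m(B+1)^2)^k$ patterns, where $k$ is the Natarajan dimension. By pigeonhole over pairs of values, $k\le(B+1)^2\vc(\cL)$.
\end{proof}

\begin{fact}[Weak form of the $\eps$-net theorem \cite{HW}]\label{fact:net}
Let $\mu$ be a probability measure on a set $Y$, let $\cS$ be a finite family of VC dimension at most $d$, and let $r\ge1$. Then some $O(dr^2)$ points of $Y$ meet every $S\in\cS$ with $\mu(S)\ge1/r$.
\end{fact}

The next lemma is a local version of the VC inequality. We prove it by standard methods in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:tail}
There are absolute constants $C,c>0$ for which the following holds. Let $0<p\le r$ and $\gamma>0$. Let $\cS$ be a finite family of VC dimension at most $d$, whose members have mass at most $p$ and whose union has mass at most $r$. If $N\gamma\ge Cd$ and $NI_\gamma(p)\ge Cd\log(er/p)$, then
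\[
\P\Big(\max_{S\in\cS}|D_N(S)-D(S)|>\gamma\Big)\le2\exp(-cNI_\gamma(p)).
\]
\end{lemma}

We also use two standard bounds. The first follows from a second-moment computation and the second from Pinsker's inequality.

\begin{fact}\label{fact:poisson}
For $0\le a\le\lambda$, the total variation distance of $\Poi(\lambda)$ from $1+\Poi(\lambda)$ is at most $1/\sqrt\lambda$, and its distance from $\Poi(\lambda-a)$ is at most $a/\sqrt\lambda$.
\end{fact}

\subsection{Sequential estimation and testing}

Call a distribution $Q$ \emph{far} from $D$ if $|Qf-Df|>2\eps$ for some $f\in F$.

\begin{lemma}\label{lem:totest}
Let $A$ be $(\eps,\delta)$-correct with $\delta\le1/10$ and $T(A,D)<\infty$. Then there is a randomized test on $n=\lfloor10T(A,D)\rfloor$ samples that accepts $D$ with probability at least $0.8$ and accepts every far $Q$ with probability at most $\delta$.
\end{lemma}
\begin{proof}
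Accept if $A$ stops within $n$ samples and its answer is $\eps$-accurate for $D$. On $D$, Markov's inequality shows that $A$ runs longer with probability at most $0.1$. On a far $Q$, acceptance means that $A$ has erred.
\end{proof}

\begin{lemma}\label{lem:fromtest}
Let $F$ be finite and let $(a_f)_{f\in F}$ be a fixed answer. Suppose a test uses $n\ge1$ samples in expectation on $D$ and accepts $D$ with probability at least $0.99$. Suppose it accepts every $Q$ with $\max_f|Qf-a_f|>\eps$ with probability at most $0.01$. Then $\OPT_{\eps,1/10}(F,D)=O(n)$.
\end{lemma}
\begin{proof}
Repeat the test until acceptances outnumber rejections, and then return $(a_f)$. Interleave this, sample for sample, with an $(\eps,1/20)$-correct estimator of fixed sample size, and use whichever finishes first. If $(a_f)$ is a wrong answer, acceptances ever outnumber rejections with probability at most $1/99$, so the estimator is correct. On $D$ the expected number of repetitions is at most $1/0.98$, and Wald's identity bounds the cost.
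\end{proof}

\section{Counting in Languages of Finite Dimension}\label{sec:counting}

Fix $F$, $D$, $\eps\le1/(10B)$ and $\delta\le1/10$. Define
\[
\Lambda_0=\frac1\eps+\frac\rho{\eps^2},\qquad
\Lambda=\Lambda_0+\sup_{p>0}\frac{\log(1+M(p))}{I(p)},\qquad H(p)=\Lambda I(p).
\]
The expression in Theorem~\ref{thm:formula} has order $\Lambda+\Lambda_0\log\delta^{-1}$. We have
\begin{equation}\label{eq:lambda0}
\Lambda_0I(p)=\Big(1+\frac\rho\eps\Big)\log\Big(1+\frac\eps p\Big)\ge\log\Big(1+\frac{\eps+\rho}p\Big).
\end{equation}
Thus $H$ is a continuous decreasing function with
\begin{equation}\label{eq:H}
e^{H(p)}\ge1+\max\{M(p),\ \rho/p,\ \eps/p\}.
\end{equation}
In particular, $H(p)\ge\log2$ for $p\le\rho$.

\subsection{Upper bound}

Call a sample of size $N$ \emph{accurate} if $|D_N(S)-D(S)|\le\eps/(4B)$ for every minority set $S$. We first reduce the analysis of the algorithm to this notion.

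\begin{proposition}\label{prop:alg}
Suppose that, for every $N\ge N_*$, a sample of size $N$ from $D$ is accurate with probability at least $0.9$. Then on $D$, Algorithm~1 errs with probability at most $\delta$ and uses $O(N_*+\Lambda_0\log\delta^{-1})$ samples in expectation.
\end{proposition}
\begin{proof}
An accurate sample has $|D_nf-Df|\le\eps/4$ and $D_n(f\ne u_f)\le\rho+\eps/4$ for all $f$. So every round with $n\ge\max(N_*,C_1\Lambda_0\log\delta^{-1})$ stops with probability at least $0.8$. The cost doubles in each round, and $2\cdot0.2<1$, which gives the bound on the expected cost.

For correctness, call a round \emph{early} if $n<C_1\rho\log\delta^{-1}/(4\eps^2)$. Early rounds exist only if $\rho>4\eps$, and stopping in one requires $\hat\rho<\rho/4$. Fix $f$ with $D(f\ne u_f)\ge\rho/2$, so that $D(f\ne v)\ge\rho/2$ for all $v$. By the Chernoff bound, an early round stops with probability at most $(B+1)e^{-n\rho/16}\le(B+1)e^{-n\eps/4}$. These terms sum to at most $\delta/2$ if $C_1$ is large.

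Every other round has $n\eps^2/(\rho+\eps)\ge(C_1/5)\log\delta^{-1}$. Condition on its first sample, and suppose that $|D_nf-Df|>\eps$ for some $f$. Stopping then requires $|D_n'f-Df|>\eps/2$ for this fixed $f$. The variance of $f$ is at most $\rho$, so by Bernstein's inequality this has probability at most $2\exp(-n\eps^2/(8(\rho+\eps)))$. These terms also sum to at most $\delta/2$.
\end{proof}

It remains to bound $N_*$. We may assume $\rho>0$, since otherwise samples are accurate almost surely. We may also assume that $F$ is finite. Indeed, the arguments below apply to each finite part of $F$ with the same $\rho$, $H$ and $R(p)$, and the failure events increase to the failure event for $F$.

\begin{lemma}\label{lem:region}
For every $0<p\le\rho$ there is a set $R(p)$ of mass at most $pe^{2H(p)}$, outside of which every minority set has mass less than $p$.
\end{lemma}
\begin{proof}
Take the union of $M(p)$ disjoint sets as in the definition of $M(p)$. Its mass is at most $M(p)\rho$, so \eqref{eq:H} gives the bound. If a minority set had mass at least $p$ outside it, we could add one more disjoint set.
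\end{proof}

\subsubsection{Finite path dimension}

The path dimension enters only through the following lemma.

\begin{lemma}\label{lem:drop}
Let $u\ne v$, let $G$ be a finite nonempty set of queries, and let $Y\subseteq\Omega$ satisfy $D(Y\cap\{f\ne u\})\le p$ for all $f\in G$. Let $h$ be the largest height of a $(u,v)$-tree with queries in $G$ and points in $Y$. Then there is $W\subseteq Y$ with $D(W)\le4^{h+2}p$ such that the following holds. For no $x\in Y\setminus W$ is there a $(u,v)$-tree of height $h$ with queries in $\{f\in G:f(x)=v\}$ and points in $Y\setminus W$.
\end{lemma}
\begin{proof}
A \emph{stem} is a $(u,v)$-tree of height $h$, with queries in $G$ and points in $Y$, together with one more point of $Y$ at which all its queries equal $v$. It has $2^h$ queries and fewer than $2^{h+1}$ points. A query \emph{touches} a stem if it differs from $u$ at one of the stem's points.

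Let $\beta=4^{-h-2}$. If the lemma fails, then every $W\subseteq Y$ of mass at most $p/\beta$ is avoided by the points of some stem. Given any distribution $\lambda$ on $G$, consider
\[
W_\lambda=\{x\in Y:\P_{f\sim\lambda}(f(x)\ne u)>\beta\}.
\]
By Markov's inequality, $D(W_\lambda)\le p/\beta$. So some stem avoids $W_\lambda$, and $f\sim\lambda$ touches that stem with probability at most $2^{h+1}\beta$.

Only finitely many subsets of $G$ can occur as the set of queries touching a stem, so the minimax theorem applies. It gives a distribution on stems such that each fixed $f\in G$ touches a random stem with probability at most $2^{h+1}\beta$. Draw two stems independently. The probability that a query of one touches the other is at most $2\cdot2^h\cdot2^{h+1}\beta=1/4$.

Hence there are two stems that do not touch each other. Join their trees under a new root, and place the two extra points at the old roots. The result is a $(u,v)$-tree of height $h+1$, a contradiction.
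\end{proof}

\begin{lemma}[Containers]\label{lem:containers}
Let $\tau=\pd(\cL)<\infty$ and $p_j=2^{-j}\rho$. There are a constant $K=K(B,\tau)\ge1$ and families of sets $\cW_0,\cW_1,\dots$ such that:
\begin{enumerate}
\item $|\cW_j|\le e^{KH(p_j)}$, and every $W\in\cW_j$ has mass at most $Kp_j$.
\item For each $f\in F$, the set $\{f\ne u_f\}$ is covered, up to a null set, by at most $B\tau+1$ pairwise disjoint members of $\bigcup_j\cW_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat each value $u$ separately. A \emph{state} is a triple $(G,Y,j)$, where $G$ is a nonempty set of queries with $u_f=u$ and $D(Y\cap\{f\neq u\})\le p_j$. Its \emph{rank} is $\sum_{v\ne u}h_v$, where $h_v$ is the largest height of a $(u,v)$-tree with queries in $G$ and points in $Y$. Ranks lie between $0$ and $B\tau$. We start from $(\{f\in F:u_f=u\},\Omega,0)$.

\textbf{Processing a state.} Apply Lemma~\ref{lem:drop} for each $v\ne u$, and let $W$ be the union of the resulting sets. Then $D(W)\le B4^{\tau+2}p_j$. Add $W$ to $\cW_j$, and put $Y'=Y\setminus W$.

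For each $i\ge j$, let $q_i=p_i/(4B)$. A minority set with mass at least $2q_i$ in $Y'$ has mass at least $q_i$ in $Y'\cap R(q_i)$. Apply Fact~\ref{fact:net} to $D$ conditioned on $Y'\cap R(q_i)$, with $r=e^{2H(q_i)}$. It shows that all such minority sets are met by a set $P_i\subseteq Y'$ of size
\[
O\big(de^{4H(q_i)}\big)\le O\big(de^{16BH(p_i)}\big),
\]
where we used \eqref{eq:scale}. For $i\ge j$, $x\in P_i$ and $v\ne u$, create the successor state $(G',Y',i)$ with
\[
G'=\{g\in G:\ g(x)=v,\ D(Y'\cap\{g\ne u\})\le p_i\},
\]
provided $G'$ is nonempty. By Lemma~\ref{lem:drop}, $h_v$ decreases, and no other height increases. So every chain of successors has at most $B\tau$ steps.

\textbf{Covering.} Let $f\in G$ and $m=D(Y'\cap\{f\ne u\})$. If $m=0$, then $W$ completes the cover of $f$. Otherwise $p_{i+1}<m\le p_i$ for some $i\ge j$. Then some $v\ne u$ has $D(Y'\cap\{f=v\})\ge p_{i+1}/B=2q_i$. So $f(x)=v$ for some $x\in P_i$, and $f$ belongs to a successor. Following successors covers $\{f\ne u\}$ with at most $B\tau+1$ containers. They are disjoint, because each is removed from $Y$ before the next is chosen.

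\textbf{Counting.} A state with index $j$ is reached in at most $B\tau$ steps, all with indices at most $j$. Each step has $O((j+1)Bd\,e^{16BH(p_j)})$ options. By \eqref{eq:H}, $e^{H(p_j)}\ge1+2^j\ge\max(j+1,2)$. So there are at most $e^{KH(p_j)}$ such states, counting all values $u$.
\end{proof}

\begin{proposition}\label{prop:pd}
If $\pd(\cL)<\infty$, then we may take $N_*=O(\Lambda)$.
\end{proposition}
\begin{proof}
Let $N\ge K'\Lambda$ with $K'$ large in terms of $B$ and $\tau$, and let $\gamma=\eps/(4B(B\tau+1))$. For $W\in\cW_j$, apply Lemma~\ref{lem:tail} to the intersections of the minority sets with $W$, taking $p=r=Kp_j$.

For some $c'=c'(B,\tau)>0$ we have $N\gamma\ge c'K'$, and \eqref{eq:scale} gives $NI_\gamma(Kp_j)\ge c'K'H(p_j)$. So the hypotheses of the lemma hold. The probability that some intersection with some container deviates by more than $\gamma$ is at most
\[
\sum_{j\ge0}2e^{(K-cc'K')H(p_j)}\le\sum_{j\ge0}2(1+2^j)^{K-cc'K'}\le0.1 .
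\]
Up to a null set, each minority set is a disjoint union of at most $B\tau+1$ such intersections.
\end{proof}

\subsubsection{Finite VC dimension}

\begin{proposition}\label{prop:vc}
If $\vc(\cL)<\infty$, then we may take $N_*=O(dB^2(\log\log\eps^{-1})^2\Lambda)$.
\end{proposition}
\begin{proof}
Let $J=\lceil\log_2\log\eps^{-1}\rceil$. For this proof, define $p_0=\rho>p_1>\dots>p_J$ by $H(p_j)=2^jH(\rho)$. Partition $\Omega$ into the shells
\[
U_j=R(p_{j+1})\setminus\bigcup_{i=1}^jR(p_i)\quad(0\le j<J),\qquad U_J=\Omega\setminus\bigcup_{i=1}^JR(p_i).
\]
Every minority set has mass at most $p_j$ in $U_j$. Moreover, $D(U_j)\le p_je^{4H(p_j)}$. For $j<J$, this follows from Lemma~\ref{lem:region}. For $j=J$, it follows from \eqref{eq:H} and $H(p_J)\ge2^J\log2$, since
\[
\log(1/p_J)=\log(1/\eps)+\log(\eps/p_J)\le2^J+H(p_J)\le4H(p_J).
\]
Put $a=4B(J+1)$ and $\gamma=\eps/a$, and let $N\ge K'da^2\Lambda$ for a large absolute constant $K'$. Then $N\gamma\ge K'd$, and $NI_\gamma(p_j)\ge K'dH(p_j)$ by \eqref{eq:scale}. So Lemma~\ref{lem:tail} applies in each shell, with $p=p_j$ and $r=p_je^{4H(p_j)}$. The total failure probability is at most $\sum_j2\exp(-cK'2^j\log2)\le0.1$. Summing the deviations over the $J+1$ shells shows that the sample is accurate.
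\end{proof}

\subsection{Lower bound}

The next bound needs no assumption on the language.

\begin{proposition}\label{prop:lower}
We have $\OPT_{\eps,\delta}(F,D)=\Omega(\Lambda+\Lambda_0\log\delta^{-1})$, with a constant depending only on $B$.
\end{proposition}
\begin{proof}
We bound the size $n$ of the test from Lemma~\ref{lem:totest}. By data processing, every far $Q$ satisfies
\[
n\KL(D\|Q)\ge0.8\log\delta^{-1}-\log2\ge0.4\log\delta^{-1}.
\]
Put $t=5B\eps\le1/2$.

\textbf{The term $\eps^{-1}\log\delta^{-1}$.} Some $f\in F$ is non-constant, so some $x$ has $|f(x)-Df|\ge1/(2B)$. Let $Q$ return $x$ with probability $t$, and a sample from $D$ otherwise. Then $Q$ is far, and $\KL(D\|Q)\le-\log(1-t)\le2t$.

\textbf{The term $\rho\eps^{-2}\log\delta^{-1}$.} We may assume $\rho\ge12B^2\eps$. There are $f$ and $v\ne u_f$ such that $\{f=v\}$ and $\{f=u_f\}$ both have mass at least $\rho/(2B)$. Move mass $3B\eps\le\rho/(4B)$ proportionally from the second set to the first. The resulting $Q$ is far, and $\KL(D\|Q)\le\chi^2(D\|Q)\le(3B\eps)^2\cdot6B/\rho$.

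\textbf{The supremum in $\Lambda$.} Fix $p\le\rho$ and write $M=M(p)$. For larger $p$ we have $M(p)=0$. If $M\le e^{20}$, then \eqref{eq:lambda0} gives $\log(1+M)/I(p)=O(\Lambda_0)$. The same holds if $\rho>1/(2B)$, because then $\log(1+M)\le\log(1+1/p)\le2B\log(1+\rho/p)$. So assume $M>e^{20}$ and $\rho\le1/(2B)$.

Take disjoint sets $E_1,\dots,E_M$ of mass at least $p$, where $E_i$ lies in the minority set $\{f_i=v_i\}$. Let $Q_i=(1-t)D+tD(\cdot\mid E_i)$. Since $|v_i-Df_i|\ge1/B-\rho\ge1/(2B)$, each $Q_i$ is far. Also,
\begin{align*}
\KL(Q_i\|D)+\KL(D\|Q_i)&=t(1-D(E_i))\log\Big(1+\frac t{(1-t)D(E_i)}\Big)\\
&\le t\log(1+2t/p)\le50B^2I(p).
\end{align*}
Suppose, for a contradiction, that $\kappa:=50B^2nI(p)\le(\log M)/20$. Let $Z_i$ be the likelihood ratio of $n$ samples under $Q_i$ and under $D$. Since $-z\log z\le1$, we have $\E_{Q_i}\max(\log Z_i,0)\le\kappa+1$. Therefore
\[
\P_{Q_i}(Z_i>\sqrt M)\le2(\kappa+1)/\log M\le0.2 .
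\]
So $\bar Z=\frac1M\sum_i\min(Z_i,\sqrt M)$ has $\E_D\bar Z\ge0.8$.

Each $Z_i$ is an increasing function of the number of samples in $E_i$. Increasing functions of different multinomial counts have non-positive covariance \cite{JP}. Each term of the sum has second moment at most $\sqrt M$, so under $D$ the variance of $\bar Z$ is at most $M^{-1/2}$. If $\phi\in[0,1]$ is the acceptance probability of the test given the sample, then
\[
\delta\ge\frac1M\sum_i\E_{Q_i}\phi\ge\E_D[\phi\bar Z]\ge\E_D\phi\cdot\E_D\bar Z-M^{-1/4}>0.6,
\]
a contradiction. Hence $n=\Omega(\log M/I(p))$.
\end{proof}

Propositions~\ref{prop:alg}, \ref{prop:pd}, \ref{prop:vc} and \ref{prop:lower} prove Theorem~\ref{thm:formula} and both upper bounds of Theorem~\ref{thm:main}.

\subsection{Instance-optimal I/O-efficient counting}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By the Sauer--Shelah lemma, a set family of finite VC dimension has polynomially many patterns on $k$ blocks, so its block language has finite $\vc$. It remains to decide whether the path dimension is finite.

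(a) A tree of height $1$ needs two queries that are not pointwise comparable, so thresholds have path dimension $0$. Now suppose each record lies in at most $k$ sets, so that a block has a nonzero value on at most $kB$ queries. In a tree of height $h\ge1$, a child of the root has value $v$ on $2^{h-1}$ queries and value $u$ on $2^{h-1}$ others. Hence $2^{h-1}\le kB$.

(b) Let $B=1$. In a tree of height $3$, take three leaves below the same child $\eta$ of the root, and consider the points at these leaves. If $(u,v)=(0,1)$, two of these points lie on the same side of $x_\eta$. The interval of the farther one then contains the nearer one, which is forbidden. If $(u,v)=(1,0)$, the interval of the middle leaf contains the two outer points but not the middle one, which is impossible. So the path dimension is at most $2$.

Let $B\ge2$. Give the nodes of a binary tree intervals $[a_\eta,b_\eta]\subset(0,1)$ that are nested along paths and disjoint otherwise, and choose a point $\theta_\ell$ in the interval of each leaf. Let $x_\eta$ consist of the records $b_\eta$ and $1+a_\eta$, padded with copies of $-1$. The window $[\theta_\ell,\theta_\ell+1]$ contains two records of $x_\eta$ if $\theta_\ell\in[a_\eta,b_\eta]$, and one otherwise. This is a $(1/B,2/B)$-tree.

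(c) Let $x_\eta$ consist of $B$ copies of the interval $[a_\eta,b_\eta]$, and stab at $\theta_\ell$. This gives $(0,1)$-trees of every height. If we identify $[a,b]$ with the point $(a,b)$, then on these records a stabbing query is a box query.
\end{proof}

\section{Instance Optimality Gap}\label{sec:gap}

In this section $\delta=1/10$.

\subsection{Infinite path dimension}

\begin{theorem}
If $\pd(\cL)=\infty$, then $\gap_\cL(\eps)=\Omega\big((\log\log\eps^{-1}/\log\log\log\eps^{-1})^{1/6}\big)$.
\end{theorem}

The proof occupies this subsection. It uses a large integer $s$, and $o(1)$ refers to $s\to\infty$.

\paragraph{The workload.}
Put
\[
y=s^6,\qquad w=s^2,\qquad t=s^4/10,
\]
and define $r_1=1$, $a_e=2^sr_e$ and $r_{e+1}=r_ea_e^{12w}$. Build a tree consisting of $y$ \emph{epochs} of $w$ levels each, with branching factor $a_e^{12}$ throughout epoch $e$. Epoch $e$ hangs below $r_e$ nodes, which we call its \emph{roots}. The tree has $r=r_{y+1}$ leaves. Call all nodes other than the top one \emph{bins}.

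Since $\log r_{e+1}+s\le14w(\log r_e+s)$, we have $\log\log r=O(s^6\log s)$. Choose the largest $s$ with $r^3\le1/\eps$. Then $s$ is at least of the order claimed in the theorem, and it suffices to prove a gap of $\Omega(s/B)$.

Every finite rooted tree embeds in a tall binary tree, with ancestry preserved. Apply this to our tree with one extra child added to the top node. We obtain values $u\ne v$, a point of $\Omega$ for each bin, an idle point $x_0$, and a query $f_\ell$ for each leaf $\ell$. The query $f_\ell$ equals $v$ on the bins of the path to $\ell$, and equals $u$ on all other bins and on $x_0$. These $r$ queries form the workload $F$.

\paragraph{The inputs.}
Let $N=t/(3B\eps)$, so that $N\ge r^3$ for large $s$. Giving a bin \emph{intensity} $\lambda$ means giving it mass $\lambda/N$. The point $x_0$ receives all remaining mass.

Fix a root of epoch $e$, write $a=a_e$, and measure depths from that root. For $1\le i<j\le w$, a \emph{gadget of type $(i,j)$} is formed as follows.
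\begin{enumerate}
\item Choose a uniformly random node $\nu$ at depth $j-1$.
\item Give intensity $a^{-3}$ to the node at depth $i$ on the path to $\nu$.
\item Give intensity $a^{-12}$ to each of the $a^{12}$ children of $\nu$.
\end{enumerate}
Independently for each root and each type, place $\Poi(a^4)$ independent gadgets, and add up their intensities.

Call the outcome \emph{good} if below each root, within its epoch, there are at most $w^2a^4$ gadgets, and they lie in the subtrees of distinct children of that root. For one root, the first condition fails with probability $O(a^{-4})$ by Chebyshev's inequality. The second fails with probability at most $(w^2a^4)^2/a^{12}=w^4a^{-4}$. Since $r_e\le a_e$ and $a_e\ge2^s$, the outcome is good with probability $1-o(1)$. A good outcome has three properties:
\begin{enumerate}
\item[(P1)] Every path contains at most $2y$ bins of positive intensity, each of intensity at most $2^{-3s}$.
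\item[(P2)] The sum of squared intensities is at most $\sum_er_ew^2a_e^4(a_e^{-6}+a_e^{-12})=o(1)$.
\item[(P3)] The total intensity is at most $\sum_e2r_ew^2a_e^4\le r$.
\end{enumerate}
By (P3), a good outcome defines a distribution $D$, which we also call good. By (P1), $|Df-u|\le\eps/10$ for all $f\in F$ when $s$ is large.

\paragraph{Fast instance-specific algorithms.}

\begin{claim}\label{cl:fast}
Every good $D$ has $\OPT_{\eps,1/10}(F,D)=O(s^3/\eps)$.
\end{claim}
\begin{proof}
We apply Lemma~\ref{lem:fromtest} with $a_f=u$ for all $f$. Draw $\Poi(n)$ samples, where $n=20s^3/\eps\le N$. Accept if all of them lie in the support of $D$ and no bin appears twice. By (P2), the test accepts $D$ with probability $1-o(1)$.

Suppose that $|Qf_\ell-u|>\eps$, so that $Q(f_\ell\neq u)>\eps$. If $Q$ has mass at least $\eps/2$ outside the support of $D$, then the test accepts with probability at most $e^{-10s^3}$. Otherwise $Q$ has mass at least $\eps/2$ on the at most $2y$ support bins of the path to $\ell$. Their counts are independent Poisson variables with means $\lambda_i$ summing to at least $10s^3$.

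The function $\log(1+\lambda)-\lambda$ is concave and decreasing, and is at most $-\lambda^2/6$ on $[0,1]$. With $\bar\lambda=10s^3/(2y)=5/s^3$, the test therefore accepts with probability at most
\[
\prod_i(1+\lambda_i)e^{-\lambda_i}\le\exp(-2y\bar\lambda^2/6)=e^{-25/3}<0.01.\qedhere
\]
\end{proof}

\paragraph{Lower bound.}
Consider two experiments. In the first, we draw a good $D$ and output $\Poi(N)$ samples from it. In the second, we also draw an independent uniform leaf $\ell$. We add intensity $t/(yw)$ to each of the $yw$ bins on its path, and output $\Poi(N)$ samples from the resulting distribution $Q$. Note that $|Qf_\ell-u|\ge t/(BN)=3\eps$.

\begin{claim}\label{cl:hide}
The outputs of the two experiments have total variation distance at most $0.011+o(1)$.
\end{claim}
\begin{proof}
It suffices to compare the vectors of counts. Given the intensities, the count of $x_0$ is an independent Poisson variable with mean in $[N-2r,N]$. By Fact~\ref{fact:poisson}, we can replace it by an independent $\Poi(N)$ variable at cost $2r/\sqrt N=o(1)$, and then ignore it. At a further cost of $o(1)$, we stop conditioning on goodness.

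Now each gadget independently produces Poisson counts in its own bins. In the second experiment, we additionally \emph{plant} $\xi_k$ points in the $k$th bin of the path to $\ell$, where the $\xi_k$ are independent $\Poi(t/(yw))$ variables. The probability that some epoch receives at least three planted points, or that some $\xi_k\ge2$, is at most
\[
y\Big(\frac ty\Big)^3+yw\Big(\frac t{yw}\Big)^2=0.001+0.01 .
\]
Fix a vector $\xi$ for which neither happens. We add the planted points one epoch at a time, from the top down, and bound the effect of each step.

Consider an epoch $e$ that receives planted points, and write $a=a_e$. Condition on the root of epoch $e$ that lies on the path to $\ell$. This determines all the points planted so far. The new points are either one uniformly random bin at a given depth $i$, or one uniformly random bin at a given depth $j$ together with its ancestor at a given depth $i<j$.

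In the second case, consider the gadgets of type $(i,j)$ below this root. In the first case, use type $(i,w)$ if $i<w$ and type $(1,w)$ if $i=w$. Say that such a gadget \emph{matches} if it produces one point at each planted depth and no other points. A gadget has total intensity $a^{-3}$ at one depth and $1$ at the other. So it matches with probability at least $a^{-3}/8$, independently of its position. The output of a matching gadget has exactly the distribution of the new planted points.

By Poisson thinning, the number of matching gadgets is $\Poi(\lambda)$ with $\lambda\ge a/8$, and it is independent of the output of all other gadgets. Adding the planted points thus has the same effect as increasing this number by one. By Fact~\ref{fact:poisson}, the step costs at most $\sqrt{8/a}$. All the steps together cost at most $y\sqrt{8/2^s}=o(1)$.
\end{proof}

Let $A$ be $(\eps,1/10)$-correct, and suppose that $T(A,D)\le N/100$ for every good $D$. Feed $A$ the output of an experiment. Consider the event that it stops before running out of samples and returns only values within $1.1\eps$ of $u$.

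In the first experiment, at least $N/2$ samples are available with probability $1-o(1)$. So the event has probability at least $0.9-0.02-o(1)$. In the second experiment, the event implies that $A$ errs on $f_\ell$, so it has probability at most $0.1$. This contradicts Claim~\ref{cl:hide}.

Hence some good $D$ has $T(A,D)>N/100=\Omega(s^4/(B\eps))$. By Claim~\ref{cl:fast}, the gap is $\Omega(s/B)$. \qed

\subsection{Infinite VC dimension}

This case follows from the classical separation between testing and learning.

\begin{proposition}
If $\vc(\cL)=\infty$ and $\eps$ is small enough in terms of $B$, then $\gap_\cL(\eps)=\infty$.
\end{proposition}
\begin{proof}
Take $k$ points and a workload $F$ of $2^k$ queries realizing all patterns in $\{u,v\}^k$. Let $D$ be any distribution on these points. Merge the rest of $\Omega$ into one symbol. Then $O(\sqrt k/\eps^2)$ samples suffice to distinguish $D$, with error $0.01$, from every distribution at total variation distance more than $\eps$ \cite{VV}. By Lemma~\ref{lem:fromtest} with $a_f=Df$, we get $\OPT_{\eps,1/10}(F,D)=O(\sqrt k/\eps^2)$.

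On the other hand, a correct estimator learns the mass of every subset of the $k$ points to within $B\eps$. It therefore learns $D$ to total variation distance $2B\eps$. Doing so with probability $0.8$ takes $\Omega(k/(B\eps)^2)$ samples in the worst case (see, e.g., \cite{Can}). By Markov's inequality, the expected cost on some $D$ is of the same order. So the gap is $\Omega(\sqrt k/B^2)$ for every large $k$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Deferred Proofs from Preliminaries}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $Z=\max_{S\in\cS}|D_N(S)-D(S)|$ and $\Delta=d\log(er/p)$.

\textbf{Case $\gamma\le256p$.} We use two known inequalities. The first is the local maximal inequality for VC classes (\cite{GK}; see \cite[Corollary 5.1]{CCK}), applied with the indicator of $\bigcup\cS$ as the envelope. For an absolute constant $C_0$, it gives
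\[
\E Z\le C_0\big(\sqrt{p\Delta/N}+\Delta/N\big).
\]
The second is Bousquet's inequality \cite{Bou}:
\[
\P(Z\ge\E Z+x)\le\exp\Big(-\frac{Nx^2}{2p+4\E Z+2x/3}\Big).
\]
Since $I_\gamma(p)\le\gamma^2/p$, the hypothesis gives $\Delta/N\le\gamma^2/(Cp)$. So $\E Z\le\gamma/2$ for large $C$. Taking $x=\gamma/2$ bounds the probability by $\exp(-cN\gamma^2/p)\le\exp(-cNI_\gamma(p))$.

\textbf{Case $\gamma>256p$.} We use double sampling, as in \cite{HW}. If $Z>\gamma$, then some $S\in\cS$ contains more than $\gamma N$ sample points. Extend the sample to $N'=\lfloor\gamma N/(2p)\rfloor\ge\gamma N/(4p)$ points. By Markov's inequality, with probability at least $1/2$ this $S$ contains at most $\gamma N$ of the new points. So $\P(Z>\gamma)\le2\P(\mathcal E)$, where $\mathcal E$ is the event that some $S$ contains more than $\gamma N$ old points and at most $\gamma N$ new ones.

Condition on the $N'$ points and order them at random. Consider a trace of $\cS$ with $k$ points. It witnesses $\mathcal E$ only if at least $j=\max(\lceil k/2\rceil,\lceil\gamma N\rceil)$ of its points are among the first $N$. This has probability at most
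\[
\binom kj\Big(\frac N{N'}\Big)^j\le\Big(\frac{16p}\gamma\Big)^j\le\Big(\frac p\gamma\Big)^{\gamma N/2}\le e^{-NI_\gamma(p)/4}.
\]
By the Sauer--Shelah lemma, applied to the sample points in $\bigcup\cS$, the expected number of traces is at most
\[
\sum_{i\le d}\frac{(N'r)^i}{i!}\le\Big(\frac{e\gamma Nr}{pd}\Big)^d=\exp\big(\Delta+d\log(\gamma N/d)\big).
\]
The hypotheses give $\Delta\le NI_\gamma(p)/C$ and $d\log(\gamma N/d)\le\gamma N(\log C)/C$. Since $\gamma\le I_\gamma(p)$ in this case, the exponent is at most $NI_\gamma(p)/8$ for large $C$. Hence $\P(Z>\gamma)\le2e^{-NI_\gamma(p)/8}$.
\end{proof}

\end{document}
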